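# The simplicial comparison theorem, by sampling and stretching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grandis defined the homotopy groups of a pointed simplicial complex by means of integral grids, and proved that they are naturally isomorphic to those of its geometric realisation. We give a short proof of this theorem, for arbitrary complexes and in all dimensions. A continuous loop is sampled at the centres of the cubes of one fixed grid, and the class of its samples is locally constant. Applied to the stretching $f(x/t)$ of a loop, this remark replaces the combinatorial study of subdivisions and delays.

**Mathematics Subject Classifications (2020).** 55U10, 55Q05, 05E45.

**Key words:** Simplicial complex, homotopy groups, contiguity, geometric realisation, simplicial approximation, digital topology.

## Introduction

Let $X$ be a pointed simplicial complex. An *$n$-net* in $X$ labels the points of $\mathbf Z^n$ with vertices of $X$, so that the labels of each elementary cube form a simplex and almost all labels are the base point. Two nets are *contiguous* if, on each cube, their labels taken together still form a simplex. Chains of contiguities divide the nets into classes, which make up the *intrinsic* homotopy group $\pi_n(X)$ of Grandis [Gr]. The main result of that paper ([Gr], thm. 6.6) is a natural isomorphism

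$$\pi_n(X)\;\cong\;\pi_n(\mathcal RX),$$

where $\mathcal RX$ is the geometric realisation. It takes a net $a$ to its multi-affine extension $\hat a:\mathbf R^n\to\mathcal RX$.

The delicate part is injectivity. A homotopy from $\hat a$ to $\hat b$ can in general only be approximated on a finer grid, and one must then return to the grid of $a$ and $b$. In [Gr] this takes three steps. The homotopy is approximated by a net of dimension $n+1$. The end faces of this net are compared with *delayed* copies of $a$ and $b$, where some slices are repeated. Finally, the delays are removed by a combinatorial construction, the caterpillar homotopy ([Gr], 2.6, 2.8).

We replace these steps with one connectedness argument. A net is a *sample* of a continuous loop $f$ if its labels on each cube have positive weight in the value of $f$ at the centre of that cube. Two samples of the same loop are contiguous, and being a sample is an open condition. Thus *the class of the samples cannot change along a homotopy, as long as samples exist* (2.2). Now, every homotopy has samples once it is sufficiently stretched; and $\hat a(x/t)$ has samples *for every real $t\geq1$*, beginning with $a$ itself (2.3). The theorem follows (2.4). We use no result of [Gr], and no approximation or nerve theorem.

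As to earlier work, the comparison map is that of [Gr], and so is, in substance, the proof that it is surjective. Samples are a weak form of simplicial approximations, and Lemma 2.2 adapts the classical argument relating homotopy to contiguity classes ([Sp], 3.5). In that theory the domain may be subdivided at will, while here the grid is fixed. Our contribution is to make the same argument account for the change of mesh, through 2.3(a); we have not found this in the literature.

There are several later comparison theorems for related constructions. Lupton, Scoville and Staecker [LSS] identify their *face group* with $\pi_2(\mathcal RX)$, by repetitions of rows and columns and a simplicial approximation theory for rectangles. Lupton and Scott [LS] show that a variant of Grandis's loop complex realises the topological loop space, relying on work of Stone. Carranza and Kapulkin [CK], for the A-homotopy groups of graphs, and Kishimoto and Tong [KT], for quasisymmetric cubical sets, proceed by fibrant replacement.

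*Notation.* The letters $i,j$ denote points of $\mathbf Z^n$, and $|x|=\max_r|x_r|$ for $x\in\mathbf R^n$. Base points are written $*$. The dimension $n\geq0$ is fixed; for $n=0$, both $\mathbf Z^n$ and $\mathbf R^n$ are a point, of norm $0$. A reference like 1.3.2 means formula (2) of 1.3.

## 1. Nets and continuous loops

This section recalls the two groups to be compared and the extension of a net, following [Gr]. No finiteness assumption is made on the complex.

**1.1. Intrinsic homotopy groups.** In a *simplicial complex* $X$, certain finite subsets of the set $X$ are specified, the *simplices* or *linked parts*. They include $\emptyset$ and the singletons, and are stable under taking subsets. We fix a base point $*\in X$.

An *elementary cube* is a set $\zeta=\prod_r\{i_r,i_r+1\}\subset\mathbf Z^n$. Its centre $c_\zeta\in\mathbf R^n$ satisfies $|c_\zeta-i|\leq1/2$ for all $i\in\zeta$. An *$n$-net*, or simply a *net*, is a mapping $a:\mathbf Z^n\to X$, equal to $*$ outside a finite set, such that every $a(\zeta)$ is linked. (These are the nets with trivial faces of [Gr].) Two nets $a,b$ are *contiguous* if

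(1) $\quad a(\zeta)\cup b(\zeta)$ is linked, for every elementary cube $\zeta$.

The pointed set $\pi_n(X)$ consists of the classes $[a]$ for the equivalence relation generated by contiguity.

This spells out the definition $\pi_n(X)=\pi_0(\Omega^nX)$ of [Gr], 6.2. There, the points of $\Omega X$ are the 1-nets, and a finite set $\varphi$ of them is linked when all the sets $\bigcup_{a\in\varphi}a(\zeta)$ are linked. Reading an $n$-net as the sequence of its slices, we get by induction the same description of $\Omega^nX$, with $n$-nets. Finally, $\pi_0$ identifies the two points of each linked pair, which gives (1).

For $n\geq1$, the operation is concatenation along the last unit vector $e$. Choose integers $p,q$ with $a(i)=*$ for $i_n\geq p$ and $b(i)=*$ for $i_n\leq q$, and put

(2) $\quad (a+b)(i)=a(i-qe)\ \ (i_n\leq p+q),\qquad (a+b)(i)=b(i-pe)\ \ (i_n\geq p+q).$

This is a net, because each elementary cube lies in one of the two half-spaces. A particular choice of $p,q$ is made in [Gr], 2.5; our proof works for any choice.

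**1.2. The geometric realisation.** A point of $\mathcal RX$ is a formal convex combination $\lambda=\sum_v\lambda_v v$ of points of $X$ whose *support*, $\operatorname{supp}\lambda=\{v\mid\lambda_v>0\}$, is linked. The space has the weak topology. We need two standard facts about it ([Sp], 3.1): the points of a compact subset have their supports in a common finite set $V\subset X$; and the points supported in a finite set $V$ have the topology induced by $\mathbf R^V$.

A *loop* will be a continuous map $f:\mathbf R^n\to\mathcal RX$, equal to $*$ outside a bounded set. A *homotopy* is a jointly continuous family $(f_s)$ of loops, its *stages*, indexed by a compact interval and equal to $*$ outside a bounded set independent of $s$. Restricting to large cubes, we see that the homotopy classes of loops form the usual $\pi_n(\mathcal RX)$. For $n\geq 1$, the operation is juxtaposition.

We use two familiar homotopies.

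(a) *Stretching.* Put $f^t(x)=f(x/t)$. For any $N\geq1$, the family $(f^t)_{1\leq t\leq N}$ is a homotopy from $f$ to $f^N$.

(b) *Affine homotopy.* If $\operatorname{supp}f(x)\cup\operatorname{supp}g(x)$ is linked for all $x$, then $(1-s)f+sg$, for $0\le s\le 1$, is a homotopy from $f$ to $g$. Its continuity is checked in some $\mathbf R^V$, since loops have compact images.

**1.3. The multi-affine extension.** Let $w(x)=\prod_r\max(0,1-|x_r|)$. Then $w(x)>0$ precisely when $|x|<1$, and $\sum_i w(x-i)=1$. The *extension* of a net $a$ is

(1) $\quad \hat a(x)=\sum_i w(x-i)\,a(i),$

so that

(2) $\quad \operatorname{supp}\hat a(x)=\{a(i)\mid |x-i|<1\}.$

The points $i$ with $|x-i|<1$ lie in one elementary cube, namely $\prod_r\{\lfloor x_r\rfloor,\lfloor x_r\rfloor+1\}$. Hence the support (2) is linked. As $a$ is $*$ outside a finite set, $\hat a$ is a loop.

## 2. The comparison

We show that the class of a sample is preserved along homotopies, and that stretching supplies enough samples. These two facts give the theorem.

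**2.1. Samples.** A *sample* of a loop $f$ is a mapping $a:\mathbf Z^n\to X$ such that

(1) $\quad a(\zeta)\subset\operatorname{supp}f(c_\zeta)$, for every elementary cube $\zeta$.

The right-hand side is linked, and is $\{*\}$ for all but finitely many $\zeta$. Therefore *a sample is a net, and two samples of the same loop are contiguous*. A loop need not have any sample.

**2.2. Lemma: Sampling a homotopy.** If every stage of a homotopy $(f_s)$ has a sample, then all samples of all stages have the same class in $\pi_n(X)$.

**Proof.** By 2.1, the samples of $f_s$ determine a single class $\gamma(s)$. For a fixed net $a$, to be a sample of $f_s$ means that

(1) $\quad f_s(c_\zeta)_{a(i)}>0$, for all $\zeta$ and all $i\in\zeta$.

Each inequality is an open condition on $s$. Only finitely many of them depend on $s$, since the homotopy is constant outside a bounded set. Thus a sample of one stage is also a sample of all nearby stages. The function $\gamma$ is locally constant on an interval, hence constant. ∎

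**2.3. Lemma: Stretching.** (a) A net $a$ is a sample of $\hat a$, and $\hat a^{\,t}$ has a sample for every real $t>1$.

(b) For every homotopy $(f_s)$ there is some $N\geq1$ such that each $f_s^N$ has a sample $a$, which moreover satisfies

(1) $\quad a(i)\in\operatorname{supp}f_s^N(x)$, whenever $|x-i|\leq1$.

**Proof.** (a) The first assertion follows from 1.3.2. Let $t>1$. For each $i$, choose $j\in\mathbf Z^n$ with $|i/t-j|\leq1/2$, and put $a_t(i)=a(j)$. If $i\in\zeta$, then

(2) $\quad |c_\zeta/t-j|\;\leq\;\dfrac1{2t}+\dfrac12\;<\;1.$

By 1.3.2, $a_t(i)\in\operatorname{supp}\hat a(c_\zeta/t)$. So $a_t$ is a sample of $\hat a^{\,t}$.

(b) The homotopy is constant outside a compact set. It therefore takes values in some $\mathbf R^V$, where $V$ has a finite number $m$ of elements, and is uniformly continuous. Choose $N\geq1$ so that corresponding coordinates of $f_s(x)$ and $f_s(y)$ differ by less than $1/m$ whenever $|x-y|\leq1/N$, for all $s$.

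Given $s$, let $a(i)$ be a vertex of greatest weight in $f_s(i/N)$. This weight is at least $1/m$, so it stays positive in $f_s(x/N)$ for $|x-i|\leq1$. This proves (1), and taking $x=c_\zeta$ shows that $a$ is a sample of $f^N_s$. ∎

**2.4. Theorem: The simplicial comparison** (Grandis). For every pointed simplicial complex $X$ and every $n\geq0$, the mapping

(1) $\quad \Phi:\pi_n(X)\to\pi_n(\mathcal RX),\qquad\Phi[a]=[\hat a],$

is a natural isomorphism: of pointed sets for $n=0$, and of groups for $n\geq1$.

**Proof.** If $a,b$ are contiguous, then $\operatorname{supp}\hat a(x)\cup\operatorname{supp}\hat b(x)$ is contained in some linked part $a(\zeta)\cup b(\zeta)$, by 1.3. The affine homotopy gives $\hat a\simeq\hat b$, so $\Phi$ is well defined.

*Surjectivity.* Given a loop $f$, apply 2.3(b) to the constant homotopy at $f$. By 1.3.2 and 2.3.1, we obtain a net $a$ with $\operatorname{supp}\hat a(x)\subset\operatorname{supp}f^N(x)$ for all $x$. The two homotopies of 1.2 give $\hat a\simeq f^N\simeq f$.

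*Injectivity.* Let $(f_s)$ be a homotopy from $\hat a$ to $\hat b$, and take $N$ as in 2.3(b). Concatenate the stretching of $\hat a$, the homotopy $(f_s^N)$ and the reversed stretching of $\hat b$:

(2) $\quad \hat a\;\simeq\;\hat a^{\,N}\;\simeq\;\hat b^{\,N}\;\simeq\;\hat b.$

Every stage of this homotopy has a sample, by 2.3(a) for the outer parts and by 2.3(b) for the middle one. Since $a$ and $b$ are samples of its ends, 2.2 gives $[a]=[b]$.

*Naturality and the operation.* The constant net extends to the constant loop. For a pointed simplicial map $u:X\to Y$, formula 1.3.1 shows that $ua$ extends to $\mathcal Ru\circ\hat a$. Finally, for $n\geq1$, the extension of the net 1.1.2 is $\hat a(x-qe)$ for $x_n\leq p+q$, and $\hat b(x-pe)$ for $x_n\geq p+q$. It is thus the juxtaposition of translates of $\hat a$ and $\hat b$, and $\Phi[a+b]=\Phi[a]+\Phi[b]$. ∎

**2.5. Remarks.** (a) The proof does not assume that $\pi_n(X)$ is a group. Since $\Phi$ is bijective and takes concatenations to sums, it also shows that $[a+b]$ depends only on $[a]$ and $[b]$, and that this operation is a group law, commutative for $n\geq2$.

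(b) The inverse of $\Phi$ is explicit: for large $N$, label each $i\in\mathbf Z^n$ with a vertex of greatest weight in $f(i/N)$.

(c) An example shows why delays need no separate treatment. Let $X$ be the boundary of a triangle with vertices $*,u,v$, and let $a$ be the 1-net with $a(1)=u$, $a(2)=v$ and $a(i)=*$ otherwise. The samples $a_t$ of 2.3(a) begin as follows.

| | $i=0$ | $1$ | $2$ | $3$ | $4$ | $5$ |
|---|---|---|---|---|---|---|
| $1\leq t<6/5$ | $*$ | $u$ | $v$ | $*$ | $*$ | $*$ |
| $6/5<t<4/3$ | $*$ | $u$ | $v$ | $v$ | $*$ | $*$ |
| $4/3<t<8/5$ | $*$ | $u$ | $u$ | $v$ | $*$ | $*$ |
| $8/5<t<2$ | $*$ | $u$ | $u$ | $v$ | $v$ | $*$ |

Repeated labels enter from the region where the net is constant and travel inwards, as in a caterpillar homotopy ([Gr], 2.8). Stretching produces this motion in all coordinates at once, and the inequality 2.3.2 is the only verification it requires.

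## References

[CK] D. Carranza and K. Kapulkin, *Cubical setting for discrete homotopy theory, revisited*, Compositio Math. **160** (2024).

[Gr] M. Grandis, *An intrinsic homotopy theory for simplicial complexes, with applications to image analysis*, Appl. Categ. Structures **10** (2002), 99–155; arXiv:math/0009166.

[KT] D. Kishimoto and Y. Tong, *Discrete homotopy groups of cubical sets*, arXiv:2606.28693 (2026).

[LS] G. Lupton and J. Scott, *The simplicial loop space of a simplicial complex*, arXiv:2504.11223 (2025).

[LSS] G. Lupton, N. A. Scoville and P. C. Staecker, *The face group of a simplicial complex*, arXiv:2503.23651 (2025).

[Sp] E. H. Spanier, *Algebraic Topology*, McGraw-Hill, New York, 1966.
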